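\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\let\eps=\varepsilon
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\calG{\mathcal{G}}
\def\calU{\mathcal{U}}
\def\G{\boldsymbol{G}}

\title{On the algorithmic threshold for colouring graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotically optimal number of colours for online colouring of the random graph $\calG(n,W)$, for every measurable graphon $W$ bounded away from one. The leading constant is the convex envelope of a weighted degeneracy. For sparse inhomogeneous random graphs, the same constant is the threshold for all algorithms of sublinear sensitivity, including local algorithms and polynomials of degree $o(n)$. The ratio between the online threshold and the chromatic number, which is $2$ for $\calG(n,p)$, can take any value in $(1,2]$. It is less than $2$ already for two symmetric communities. We also answer a question of Dhawan, K{\i}z{\i}lda\u{g} and Maitra on balanced independent sets in random multipartite graphs.
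\end{abstract}

\section{Introduction}

Colouring a random graph with few colours is one of the oldest problems in the average-case analysis of algorithms. Let $p\in(0,1)$ be fixed and $b=\frac1{1-p}$. Grimmett and McDiarmid~\cite{GM} showed that the greedy algorithm typically colours the binomial random graph $\calG(n,p)$ with
\begin{equation}\label{eq:GM}
(1+o(1))\frac{n}{\log_b n}
\end{equation}
colours. Bollob\'as~\cite{Bol} proved that half as many colours are enough, and {\L}uczak~\cite{Luc} obtained the corresponding result for sparse graphs. No polynomial-time algorithm is known to improve \eqref{eq:GM} by a constant factor. For independent sets, this challenge goes back to Karp~\cite{Karp}.

There is now substantial evidence that the factor $2$ cannot be avoided. Building on the overlap gap method of Gamarnik and Sudan~\cite{GS}, Rahman and Vir\'ag~\cite{RV} showed that local algorithms find independent sets of only half the maximum size in sparse random graphs. Wein~\cite{Wein} proved the same for low-degree polynomials, and Huang and Sellke~\cite{HS} strengthened his bound on the success probability. Online algorithms were treated by Gamarnik, K{\i}z{\i}lda\u{g} and Warnke~\cite{GKW}.

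For \emph{inhomogeneous} random graphs, the existence questions have been studied in considerable generality. Recall that a \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. In the model $\calG(n,W)$, the vertices $1,\dots,n$ receive independent uniform labels $X_1,\dots,X_n\in[0,1]$, and then each pair $uv$ is joined independently with probability $W(X_u,X_v)$. Dole\v{z}al, Hladk\'y and M\'ath\'e~\cite{DHM} found the clique number in this model. Martinsson, Panagiotou, Su and Truji\'c~\cite{MPST} found the chromatic number for block graphons. Isaev and Kang~\cite{IK} extended their formula to wider classes, including continuous graphons.

Much less is known about algorithms. Perkins and Wang~\cite{PW} located the threshold for local and low-degree algorithms that seek a balanced independent set in a sparse random bipartite graph, and Dhawan and Wang~\cite{DW} considered $r$-partite $r$-uniform hypergraphs. Dhawan, K{\i}z{\i}lda\u{g} and Maitra~\cite{DKM} found the online threshold in dense random bipartite graphs and asked what happens with more than two parts. These results concern a single independent set in a particular model. To our knowledge, the algorithmic threshold for colouring was not known even for the stochastic block model with two equal communities.

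In this paper we determine this threshold for all bounded kernels, without any regularity assumption. One online algorithm attains it at every density, from large constant average degree up to the dense case. We prove matching lower bounds for online algorithms at all these densities, and for stable algorithms in the sparse case. As in the work cited above, the lower bounds concern these classes and not all polynomial-time algorithms.

The results are stated and explained in Section~\ref{S:results}. Section~\ref{S:deg} contains the analytic facts about degeneracy on which the proofs rest. Online algorithms are studied in Section~\ref{S:online} and stable algorithms in Section~\ref{S:stable}.

\section{Our results and the main ideas}\label{S:results}

Limits are taken as $n\to\infty$, logarithms are natural unless a base is shown, and \emph{whp} means with probability tending to one. We write $[n]=\{1,\dots,n\}$ and denote the Lebesgue measure by $\lambda$.

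A \emph{kernel} is a symmetric Borel function $Q:[0,1]^2\to[0,K]$, where $K>0$ is a constant. For $0<c\le n$, the random graph $\G\sim\calG(n,Q,c)$ has labels $X_1,\dots,X_n$ as above. Given the labels, each pair $uv$ is an edge independently with probability $1-e^{-q_{uv}}$, where
\[
q_{uv}:=\frac cn\,Q(X_u,X_v).
\]
If $\sup W<1$, then $\calG(n,W)$ is the case $c=n$ and $Q=\log\frac1{1-W}$. For fixed $c$ we get the sparse model of Bollob\'as, Janson and Riordan~\cite{BJR}.

Algorithms may be randomised, and they are given $n$, $c$, $Q$ and the labels. An \emph{algorithm with $N$ colours} returns a list of $N$ disjoint independent sets. Vertices outside these sets are \emph{uncoloured}. The algorithm is \emph{online} if it treats the vertices in the order $1,\dots,n$ and makes its final decision on $v$ having seen only the edges inside $[v]$. None of our lower bounds restricts the running time.

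\subsection{Growing one colour class}

We begin with an informal calculation for $c=n$. Suppose that a colour class contains about $f(y)\log n\,dy$ vertices with labels in $dy$. A new vertex with label $x$ has no neighbour in the class with probability about
\[
n^{-\int Q(x,y)f(y)\,dy}.
\]
So vertices with label near $x$ can be added only while the integral is less than $1$. The integral involves only the part of the class that is already built, and hence the order in which the labels are added matters. The best order is governed by a weighted version of the degeneracy of a graph~\cite{SW}. For integrable $f\ge0$, define
\begin{equation}\label{def:psi}
\psi(f):=\sup_{S:\,\lambda(S)>0}\ \operatorname*{ess\,inf}_{x\in S}\ \int_S Q(x,y)f(y)\,dy.
\end{equation}
We expect that the profile $f$ can be reached greedily if $\psi(f)<1$, and cannot if $\psi(f)>1$.

In contrast, the \emph{existence} of such a class is governed by the maximum average degree
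\begin{equation}\label{def:phi}
\varphi(f):=\sup_{S:\,\int_S f>0}\ \frac{\int_S\int_S Q(x,y)f(x)f(y)\,dx\,dy}{\int_S f(x)\,dx},
\qquad \varphi(0):=0,
\end{equation}
whose critical value is $2$; see~\cite{DHM,IK,MPST}.

\subsection{Online colourings}

A colouring may use classes with several different profiles. As in~\cite{IK,MPST}, we account for this by splitting the uniform measure into finitely many parts. Put
\[
\psi_*(Q):=\inf\sum_a\psi(f_a),\qquad \varphi_*(Q):=\inf\sum_a\varphi(f_a),
\]
where both infima are over finite families of measurable functions $f_a\ge0$ with $\sum_a f_a=1$. We omit the argument $Q$ when it is clear. Note that $\psi_*\le K$.

\begin{thm}\label{T:online}
Let $Q$ be a kernel, $\eps>0$ and $0<\delta\le\frac{\eps}{4K}$. There is $c_0$ such that the following hold for $\G\sim\calG(n,Q,c)$ whenever $c_0\le c=c(n)\le n$.
\begin{itemize}
\item[\rm(a)] Some online algorithm with at most $(\psi_*+\eps)\frac{c}{\log c}$ colours leaves at most $\delta n$ vertices uncoloured whp.
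\item[\rm(b)] Every online algorithm with at most $(\psi_*-\eps)\frac{c}{\log c}$ colours leaves more than $\delta n$ vertices uncoloured whp.
\end{itemize}
\end{thm}

The algorithm in (a) makes $O(n^2)$ arithmetic operations and evaluations of fixed functions. In the dense case it can be completed to a colouring of all vertices.

\begin{cor}\label{C:dense}
Let $W$ be a graphon with $\sup W<1$, let $Q=\log\frac1{1-W}$, and let $\eps>0$. Some online algorithm colours all vertices of $\G\sim\calG(n,W)$ and whp uses at most $(\psi_*+\eps)\frac{n}{\log n}$ colours. Every online algorithm that colours all vertices whp uses at least $(\psi_*-\eps)\frac{n}{\log n}$ colours.
\end{cor}

Both statements are proved in Sections~\ref{S:upper} and~\ref{S:lower}. A colour class may have only $O(\log n)$ vertices, so it can be sensitive to the values of $Q$ on very small sets. We deal with this in two ways. In the algorithm, extra coin flips remove all bias from the labels that enter a class. In the lower bound, duality replaces $\psi_*$ by a weight function on the vertices.

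\subsection{An example}

The \emph{planted partition kernel} is obtained by dividing $[0,1]$ into $k$ equal intervals, called blocks, and setting $Q=\alpha$ within a block and $Q=\beta$ between blocks.

\begin{thm}\label{T:planted}
If $k\ge2$ and $0<\beta<\alpha$, then the planted partition kernel satisfies
\[
\psi_*=\frac{\beta}{1-(1-\beta/\alpha)^k}\ <\ \frac{\alpha+(k-1)\beta}{k}=\psi(1)=\varphi_*.
\]
\end{thm}

The proof is in Section~\ref{S:planted}. For instance, take two communities, with edge probability $\frac34$ within and $\frac12$ between them. In units of $n/\log_2 n$, the chromatic number is $\frac34$, and it is attained by classes that meet the two communities equally~\cite{IK,MPST}. Growing such classes greedily costs $\frac32$. The optimal online algorithm needs only $\frac43$. It starts each class in one community and finishes it in the other, in proportion $2:1$, and it uses both orders equally often. Thus the best colour classes for the algorithm do not share the symmetry of the model. A similar effect occurs in multi-species spin glasses~\cite{HSmulti}.

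\subsection{Stable algorithms}

Now let $c$ be fixed. Obtain $\G'$ from $\G$ by resampling each pair independently with probability $1/n$, keeping the labels. This changes $O(1)$ edges on average. Run an algorithm on $\G$ and on $\G'$ with the same random seed. Its \emph{sensitivity} is the expected number of vertices at which the two outputs differ; compare~\cite{VY}. We call the algorithm \emph{stable} if its sensitivity is $o(n)$. A stable algorithm may inspect the whole graph before it makes any decision.

\begin{thm}\label{T:stable}
Let $Q$, $\eps$ and $\delta$ be as in Theorem~\ref{T:online}, and let $c$ be a sufficiently large constant.
\begin{itemize}
\item[\rm(a)] The algorithm in Theorem~\ref{T:online}(a) has sensitivity $O(1)$.
\item[\rm(b)] Every stable algorithm with at most $(\psi_*-\eps)\frac{c}{\log c}$ colours leaves more than $\delta n$ vertices uncoloured whp.
\end{itemize}
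\end{thm}

\begin{remark}
Local algorithms of bounded radius are stable, since the changed edges have $O(1)$ vertices within that radius on average. Low-degree algorithms are stable too. Indeed, let $P=(P_{v,i})_{v\in[n],\,i\in[N]}$ be polynomials of degree $d=o(n)$ in the edge indicators, where $N$ is fixed and $\E\|P\|_2^2=O(n)$. Their coefficients may depend on the labels. Let $v$ propose colour $i$ if $P_{v,i}$ exceeds an independent uniform threshold from $[0,1]$. Give $v$ the first colour, if any, that it proposes and none of its neighbours proposes. Resampling multiplies the Fourier components of degree $j$ by $(1-1/n)^j$, so $\E\|P(\G)-P(\G')\|_2^2=O(d)$. By the Cauchy--Schwarz inequality, $o(n)$ proposals change on average. The squared degrees have expected sum $O(n)$, so these changes affect $o(n)$ vertices on average.
\end{remark}

Part (b) follows from a statement about a single independent set. For $I\subseteq[n]$, define the \emph{load} of a vertex $v$ and the \emph{degeneracy} of $I$ by
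\[
L(v,I):=\sum_{u\in I\setminus\{v\}}q_{uv},\qquad
D(I):=\max_{\emptyset\ne J\subseteq I}\ \min_{v\in J}L(v,J),
\]
with $D(\emptyset):=0$. These quantities depend only on the labels. As for ordinary graphs, $D(I)\le D$ if and only if $I$ can be ordered so that each vertex has load at most $D$ from its predecessors.

\begin{thm}\label{T:indep}
For all $K,B,\eta>0$ there is $c_0$ such that the following holds for every kernel $Q\le K$ and every fixed $c\ge c_0$. If a stable algorithm always returns an independent set $I$ of size at most $Bn\frac{\log c}{c}$, then whp $D(I)\le(1+\eta)\log c$.
\end{thm}

For constant kernels and for bipartite kernels, this gives the thresholds found in~\cite{RV,Wein} and in~\cite{PW}, respectively. Theorems~\ref{T:stable} and~\ref{T:indep} are proved in Section~\ref{S:stable}.

\subsection{The size of the gap}

Suppose that $W$ is continuous or is a block graphon, and that $0<\inf W\le\sup W<1$. Then \cite[Theorem~2.11]{IK} states that whp
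\begin{equation}\label{eq:IK}
\chi(\G)=(1+o(1))\,\varphi_*(Q)\,\frac{n}{2\log n},\qquad\text{where $\G\sim\calG(n,W)$ and $Q=\log\tfrac1{1-W}$.}
\end{equation}
By Corollary~\ref{C:dense}, online algorithms therefore lose exactly the factor $2\psi_*/\varphi_*$. Parts (a) and (b) of the next theorem show that the set of values of this factor is $(1,2]$. Part (c) shows that the loss is at most $2$ also when $W$ is merely measurable and $\psi_*>0$.

\begin{thm}\label{T:gap}
The following hold.
\begin{itemize}
\item[\rm(a)] Every kernel satisfies $\psi_*\le\varphi_*\le2\psi_*-\psi_*^2/K$.
\item[\rm(b)] If $0<\tau\le1$ and $Q(x,y)=1/\max\{x,y,\tau\}$, then $\psi_*=1$ and $\varphi_*=2-\tau$. So the upper bound in (a) is attained, with $K=1/\tau$.
\item[\rm(c)] In the setting of Corollary~\ref{C:dense}, whp $\chi(\G)\ge(\psi_*-o(1))\frac{n}{2\log n}$.
\end{itemize}
\end{thm}

We give the proof in Section~\ref{S:gap}.

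\subsection{Random multipartite graphs}

Fix $r\ge2$ and $p\in(0,1)$, and put $b=\frac1{1-p}$. Take $r$ parts with $n$ vertices each, and join vertices in different parts independently with probability $p$. Let $0<\gamma_1\le\dots\le\gamma_r$ have sum $1$. A set $I$ is \emph{balanced} if the parts can be listed as $V_1,\dots,V_r$ so that $\bigl||I\cap V_i|-\gamma_i|I|\bigr|<1$ for all $i$. Here we allow any order of arrival in which the next vertex is chosen using only the edges already revealed.

\begin{thm}\label{T:multi}
For every fixed $\eps\in(0,1)$, the following hold.
\begin{itemize}
\item[\rm(a)] Whp the largest balanced independent set has size $\dfrac{(2+o(1))\log_b n}{1-\sum_i\gamma_i^2}$.
\item[\rm(b)] There is an online algorithm which, for every order of arrival, whp finds a balanced independent set of size $\Bigl\lfloor\dfrac{(1-\eps)\log_b n}{1-\gamma_r}\Bigr\rfloor$.
\item[\rm(c)] For every order of arrival, an online algorithm finds a balanced independent set of size at least $\dfrac{(1+\eps)\log_b n}{1-\gamma_r}$ with probability at most $e^{-\Omega(\log^2n)}$.
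\end{itemize}
\end{thm}

The case $r=2$ is due to Dhawan, K{\i}z{\i}lda\u{g} and Maitra~\cite{DKM}, who list the multipartite case among their open problems. The proof is in Section~\ref{S:multi}.

\section{Degeneracy of kernels}\label{S:deg}

\subsection{Layers and weights}

By \eqref{def:psi}, the functional $\psi$ is monotone and positively homogeneous, and $\psi(f)\le K\int f$. We call a measurable partition $(S_1,\dots,S_m)$ of $[0,1]$ a \emph{$D$-layering} for $f$ if
\[
\int_{S_1\cup\dots\cup S_j}Q(x,y)f(y)\,dy\le D\qquad\text{for all $j\in[m]$ and all $x\in S_j$.}
\]
Empty layers are allowed.

\begin{lemma}\label{L:layers}
If $f$ has a $D$-layering, then $\psi(f)\le D$. If $\psi(f)<D$, then $f$ has a $D$-layering.
\end{lemma}

\begin{proof}
For the first claim, let $\lambda(S)>0$ and take the largest $j$ with $\lambda(S\cap S_j)>0$. Then $\int_SQ(x,y)f(y)\,dy\le D$ for all $x\in S\cap S_j$.

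For the second claim, put $R_0=[0,1]$ and
\[
R_{j+1}=\Bigl\{x\in R_j:\int_{R_j}Q(x,y)f(y)\,dy>D\Bigr\}.
\]
By dominated convergence, every $x$ in $R=\bigcap_jR_j$ satisfies $\int_RQ(x,y)f(y)\,dy\ge D>\psi(f)$. Hence $\lambda(R)=0$. It follows that $K\int_{R_{m-1}}f\le D$ for some $m$, and then $R_m=\emptyset$. Take $S_j=R_{m-j}\setminus R_{m-j+1}$.
\end{proof}

The next lemma is used in all our lower bounds for colourings. The passage from finite samples to functions by means of Lebesgue points is in the spirit of~\cite{DHM}.

\begin{lemma}\label{L:weights}
For every kernel $Q$ there is a measurable function $w:[0,1]\to[0,K]$ with $\int w=\psi_*$ such that, for all $n$ and $c\le n$, almost surely
\begin{equation}\label{eq:weights}
\omega(I):=\frac cn\sum_{v\in I}w(X_v)\ \le\ D(I)+K\qquad\text{for all }I\subseteq[n].
\end{equation}
\end{lemma}

\begin{proof}
For $f\in L^1[0,1]$, let $\Psi(f)$ be the infimum of $\sum_a\psi(f_a)$ over finite families of integrable $f_a\ge0$ with $\sum_af_a\ge f$. The functional $\Psi$ is sublinear, and $0\le\Psi(f)\le K\int\max\{f,0\}$. Monotonicity of $\psi$ gives $\Psi(1)=\psi_*$. By the Hahn--Banach theorem, there is a linear functional $\Lambda\le\Psi$ with $\Lambda(1)=\psi_*$. The bound on $\Psi$ implies that $\Lambda(f)=\int wf$ for some $w$ with $0\le w\le K$. Thus $\int w=\psi_*$ and
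\begin{equation}\label{eq:dual}
\int wf\le\psi(f)\qquad\text{for all integrable }f\ge0.
\end{equation}

Almost surely, the labels are distinct points of $(0,1)$, each $X_v$ is a Lebesgue point of $w$, and each $(X_u,X_v)$ with $u\ne v$ is a Lebesgue point of $Q$. Assume this. Order $I$ so that each vertex has load at most $D(I)$ from its predecessors, and let $x_1,\dots,x_t$ be the labels in this order. Fix $\eta>0$. For small $h>0$, let $A_j$ be the interval of length $h$ centred at $x_j$, and let $A_j'$ consist of those $x\in A_j$ for which
\[
\frac1h\int_{A_i}Q(x,y)\,dy\le Q(x_j,x_i)+\eta\qquad\text{for all }i<j.
\]
By the Lebesgue point property and Markov's inequality, $\lambda(A_j')/h\to1$ as $h\to0$.

Let $f=\frac{c}{nh}\sum_j\mathbf 1_{A'_j}$. The complement of $\bigcup_jA_j'$, followed by $A_1',\dots,A_t'$, is a layering which shows that $\psi(f)\le D(I)+t\eta+K$. Also, $\int wf\to\omega(I)$ as $h\to0$. Apply \eqref{eq:dual}, and let first $h$ and then $\eta$ tend to zero.
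\end{proof}

By the law of large numbers, whp
\begin{equation}\label{eq:total}
\omega([n])=(\psi_*+o(1))\,c.
\end{equation}

We also need the following observation, which for block graphons is contained in~\cite{IK}. If $Q$ is positive semidefinite, then
\begin{equation}\label{eq:psd}
\varphi_*\ge\int_0^1\!\!\int_0^1Q(x,y)\,dx\,dy.
\end{equation}
Indeed, $\|f\|=\bigl(\iint Q(x,y)f(x)f(y)\,dx\,dy\bigr)^{1/2}$ is then a seminorm. If $\sum_af_a=1$, the Cauchy--Schwarz inequality gives
\[
\sum_a\varphi(f_a)\ge\sum_a\frac{\|f_a\|^2}{\int f_a}\ge\Bigl(\sum_a\|f_a\|\Bigr)^2\ge\|1\|^2,
\]
where terms with $\int f_a=0$ are omitted.

\subsection{Proof of Theorem~\ref{T:planted}}\label{S:planted}

Put $z=1-\beta/\alpha\in(0,1)$ and let $f\ge0$ be integrable. Apply \eqref{def:psi} to a union $S$ of blocks, remove a block on which the integral is smallest, and repeat. Reading the blocks in reverse order of removal, we find that their $f$-masses $y_1,\dots,y_k$ satisfy
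\[
\beta(y_1+\dots+y_{j-1})+\alpha y_j\le\psi(f)\qquad\text{for all }j.
\]
So the partial sums $s_j$ obey $s_j\le zs_{j-1}+\psi(f)/\alpha$. Hence $\int f=s_k\le\psi(f)(1-z^k)/\beta$. Summing over a family with $\sum_af_a=1$, we get $\psi_*\ge\beta/(1-z^k)$.

Conversely, let $Z=1+z+\dots+z^{k-1}$. For $a,j\in[k]$, let $f_a$ equal $z^{j-1}/Z$ on block $a+j$, with indices taken modulo $k$. Then $\sum_af_a=1$. Since $\beta(1+\dots+z^{j-2})+\alpha z^{j-1}=\alpha$, the blocks $a+1,\dots,a+k$ form an $\frac{\alpha}{kZ}$-layering for $f_a$. Therefore $\psi_*\le\alpha/Z=\beta/(1-z^k)$.

For every $x$, the integral $\int Q(x,y)\,dy$ equals $(\alpha+(k-1)\beta)/k$, so this is the value of both $\psi(1)$ and $\varphi(1)$. The kernel is positive semidefinite, so by \eqref{eq:psd} it is also the value of $\varphi_*$. The strict inequality in the theorem rearranges to $z^{k-1}\bigl(1+(k-1)(1-z)\bigr)<1$, which follows from the AM--GM inequality. \qed

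\subsection{Proof of Theorem~\ref{T:gap}}\label{S:gap}

An essential infimum is at most an average, so $\psi(f)\le\varphi(f)$. This gives the first inequality in (a).

For the second, let $\mu=\int f>0$, and take a $D$-layering for $f$, where $D>\psi(f)$. Order $[0,1]$ by layers, using the natural order within each layer. Given $S$ with $\nu=\int_Sf>0$, let $F(x)$ be the $f$-mass of the part of $S$ that precedes $x$. Then
\[
\int_S\int_SQ(x,y)f(x)f(y)\,dx\,dy\le2\int_Sf(x)\min\{D,KF(x)\}\,dx=2\int_0^\nu\min\{D,Kz\}\,dz.
\]
The average of the last integrand over $[0,\nu]$ is non-decreasing in $\nu$. Letting $D$ decrease to $\psi(f)$, and using $\psi(f)\le K\mu$, we obtain
\[
\varphi(f)\le\frac2\mu\int_0^\mu\min\{\psi(f),Kz\}\,dz=2\psi(f)-\frac{\psi(f)^2}{K\mu}.
\]
Sum this over a family with $\sum_af_a=1$, and write $\sigma=\sum_a\psi(f_a)$. The masses have sum $1$, so the Cauchy--Schwarz inequality gives $\varphi_*\le2\sigma-\sigma^2/K$. Letting $\sigma\to\psi_*$ proves (a).

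For (b), the choice $S=[0,\tau]$ gives $\psi(f)\ge\frac1\tau\int_0^\tau f$, so $\psi_*\ge1$. If $S$ has essential supremum $t$, then $\int_SQ(x,y)\,dy\le t/x$. Taking $x\in S$ close to $t$ shows that $\psi(1)\le1$. Next, $Q$ is non-increasing in each variable, so in $\varphi(1)$ it is enough to consider $S=[0,t]$. The ratio in \eqref{def:phi} equals $t/\tau$ for $t\le\tau$ and $2-\tau/t$ for $t\ge\tau$. Hence $\varphi(1)=\iint Q=2-\tau$. Finally, $Q(x,y)=\min\{g(x),g(y)\}$ with $g(x)=1/\max\{x,\tau\}$, so $Q$ is positive semidefinite and \eqref{eq:psd} applies.

For (c), fix $\eta>0$ and condition on the labels. A set $J$ with $L(v,J)>(2+\eta)\log n$ for all $v\in J$ is independent with probability at most $n^{-(1+\eta/2)|J|}$. By the union bound, whp every independent set $I$ has $D(I)\le(2+\eta)\log n$. Now sum \eqref{eq:weights} over the classes of an optimal colouring and use \eqref{eq:total}. \qed

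\section{Online algorithms}\label{S:online}

\subsection{Proof of Theorem~\ref{T:online}(a)}\label{S:upper}

We may assume that $\delta<1$. Choose a finite family $(f_a)$ with $\sum_af_a=1$, and numbers $D_a>\psi(f_a)$ with $\sum_aD_a\le\psi_*+\eps/2$. By Lemma~\ref{L:layers}, each $f_a$ has a $D_a$-layering $(S_{a,1},\dots,S_{a,m})$, and we can use the same $m$ for all $a$. Choose $\eta\in(0,\frac14)$ and an integer $M$ such that
\[
\frac{(1+m/M)(\psi_*+\eps/2)}{1-2\eta}<\psi_*+\eps.
\]
Divide $[n]$ into $M$ consecutive intervals, called \emph{epochs}, each of size at most $\lceil n/M\rceil$. For each $a$ and each integer $h$ with $-m<h<M$, reserve a separate palette $P_{a,h}$ of
\[
N_a=\Bigl\lceil\frac{D_a\,c}{(1-2\eta)M\log c}\Bigr\rceil
\]
colours. If $c_0$ is large, the total number of colours is at most $(\psi_*+\eps)c/\log c$. Put $\pi=c^{-1+\eta}$.

The algorithm treats a vertex $v$ in epoch $e$ as follows, where $C_i$ denotes the current class of colour $i$.
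\begin{enumerate}
\item Choose a type $a_v=a$ with probability $f_a(X_v)$, and find $j$ with $X_v\in S_{a,j}$. The palette of $v$ is $P_{a,e-j}$.
\item Call a colour $i$ in this palette \emph{overloaded} if $L(v,C_i)>(1-\eta)\log c$. Draw independent uniform variables $\xi_{v,i}\in[0,1]$. An overloaded colour is \emph{offered} if $\xi_{v,i}\le\pi$. Any other colour is offered if $v$ has no neighbour in $C_i$ and $\xi_{v,i}\le\pi e^{L(v,C_i)}$.
\item Order the palette uniformly at random. The vertex \emph{nominates} the first offered colour, or the first colour if there is no offer. It receives the nominated colour if that colour is offered and not overloaded. Otherwise it stays uncoloured.
\end{enumerate}
The classes are independent sets by construction. The variables $\xi_{v,i}$ are equalising coin flips of the kind used in semi-random colouring; see~\cite{MR}.

Condition on all labels and types and on the run before $v$. The classes $C_i$ are disjoint, and $v$ has no neighbour in $C_i$ with probability $e^{-L(v,C_i)}$. Also, $\pi e^{L(v,C_i)}\le1$ when $i$ is not overloaded. Hence the colours are offered independently, each with probability exactly $\pi$. This has two consequences.

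First, the conditional probability of no offer is at most $e^{-\pi N_a}$, which is at most $\delta/2$ for large $c_0$. By comparison with a binomial variable, whp at most $3\delta n/4$ vertices receive no offer.

Second, the nominated colour $i_v$ is conditionally uniform in the palette of $v$. So the triples $(X_v,a_v,i_v)$, for $v\in[n]$, are independent.

Now condition only on the triple of $v$, with $a$, $j$ and $e$ as in Step~1. For a colour $i\in P_{a,e-j}$, we have
\[
L(v,C_i)\le Z:=\sum_{u<v}q_{uv}\mathbf 1\{i_u=i\}.
\]
The terms of $Z$ are independent and lie in $[0,Kc/n]$. A vertex $u$ in epoch $e'\le e$ can nominate $i$ only if $a_u=a$ and $X_u\in S_{a,j'}$, where $j'=j-(e-e')\le j$. Therefore
\[
\E Z\le\frac cn\Bigl\lceil\frac nM\Bigr\rceil\frac1{N_a}\int_{S_{a,1}\cup\dots\cup S_{a,j}}Q(X_v,y)f_a(y)\,dy\le(1-2\eta+o(1))\log c.
\]
The variance of $Z$ is at most $(Kc/n)\,\E Z$. By Chebyshev's inequality,
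\begin{equation}\label{eq:overload}
\Pr(i\text{ is overloaded for }v)=O\Bigl(\frac{c}{n\log c}\Bigr)=O\Bigl(\frac1{\log n}\Bigr),
\end{equation}
uniformly in $v$, $i$ and the conditioning. Taking $i=i_v$ and using Markov's inequality, we see that whp at most $\delta n/4$ vertices nominate an overloaded colour. Hence whp at most $\delta n$ vertices stay uncoloured. \qed

\subsection{Proof of Theorem~\ref{T:online}(b) and Corollary~\ref{C:dense}}\label{S:lower}

We may assume that $\eps\le\psi_*$. Put $\eta=\frac{\eps}{10K}$, and take $c_0\ge e$ such that $K<\eta\log c_0$. If $N\le(\psi_*-\eps)c/\log c$ is the number of colours, then
\begin{equation}\label{eq:budget}
N(1+2\eta)\log c\le\bigl(\psi_*-\tfrac45\eps\bigr)c.
\end{equation}

Call $v$ \emph{exceptional} if, when $v$ arrives, some colour class $C$ with $L(v,C)>(1+\eta)\log c$ contains no neighbour of $v$. Given the labels, the seed and the edges inside $[v-1]$, this has probability at most $Nc^{-1-\eta}\le Kc^{-\eta}$, which is at most $\delta/2$ for large $c_0$. So whp there are at most $\delta n$ exceptional vertices.

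Remove the exceptional vertices from the final colour classes. The order of arrival shows that each remaining class has degeneracy at most $(1+\eta)\log c$. By Lemma~\ref{L:weights}, its weight $\omega$ is at most $(1+2\eta)\log c$. Each vertex has weight at most $Kc/n$. Thus, if at most $\delta n$ vertices are uncoloured and at most $\delta n$ are exceptional, then \eqref{eq:budget} gives
\[
\omega([n])\le\bigl(\psi_*-\tfrac45\eps+2K\delta\bigr)c\le\bigl(\psi_*-\tfrac3{10}\eps\bigr)c.
\]
By \eqref{eq:total}, this has probability $o(1)$. \qed

\begin{proof}[Proof of Corollary~\ref{C:dense}]
For the lower bound, keep only the first $\lfloor(\psi_*-\eps)n/\log n\rfloor$ colours that the algorithm uses, and apply Theorem~\ref{T:online}(b).

For the upper bound, run the algorithm of Section~\ref{S:upper} with $\delta=\frac{\eps}{4K}$. Whenever it leaves a vertex uncoloured, give that vertex the first admissible colour from a separate list of spare colours. Steps 1--3 do not inspect the edges from $v$ to vertices with spare colours. Let $N'=\lceil\eps n/\log n\rceil$. As long as at most $\delta n$ vertices have spare colours, at least half of the first $N'$ spare classes have size at most $2\delta n/N'\le\frac{\log n}{2K}$. Each of these classes avoids the neighbourhood of $v$ independently with probability at least $n^{-1/2}$. So all of them are blocked with probability at most $\exp(-N'n^{-1/2}/2)=o(1/n)$. Hence whp at most $(\psi_*+2\eps)n/\log n+1$ colours are used in total, and $\eps$ is arbitrary.
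\end{proof}

\subsection{Proof of Theorem~\ref{T:multi}}\label{S:multi}

For a vector $\boldsymbol j$ of non-negative integers, write $|\boldsymbol j|=\sum_ij_i$ and $e(\boldsymbol j)=\sum_{i<l}j_ij_l$. For each integer $t$, there is an integer vector $\boldsymbol t$ with $t_1\le\dots\le t_r$, $|\boldsymbol t|=t$ and $|t_i-\gamma_it|<1$ for all $i$. Put $\Gamma=1-\sum_i\gamma_i^2$. A balanced set of size $t$ contains $\Gamma t^2/2+O(t)$ pairs from different parts.

If $t\ge(2+\eps)\Gamma^{-1}\log_bn$, then the expected number of balanced independent sets of size $t$ is at most $(rn)^tb^{-\Gamma t^2/2+O(t)}\le n^{-\eps t/3}$. Summing over $t$ gives the upper bound in (a).

For the lower bound, let $t=\lfloor(2-\eps)\Gamma^{-1}\log_bn\rfloor$, and let $Y$ count the independent sets with $t_i$ vertices in the $i$-th part for each $i$. We have $e(\boldsymbol j)\le|\boldsymbol j|(|\boldsymbol j|-j_i)$, so increasing $j_i$ by one does not decrease $e(\boldsymbol j)/|\boldsymbol j|$. Hence, for $\boldsymbol 0\ne\boldsymbol j\le\boldsymbol t$,
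\[
\frac{e(\boldsymbol j)}{|\boldsymbol j|}\le\frac{e(\boldsymbol t)}{t}\le(1-\eps/3)\log_bn.
\]
Two uniformly random sets of the given shape have intersection vector $\boldsymbol j$ with probability at most $(t^2/n)^{|\boldsymbol j|}$. Therefore
\[
\frac{\E Y^2}{(\E Y)^2}\le1+\sum_{\boldsymbol j\ne\boldsymbol0}\bigl(t^2n^{-\eps/3}\bigr)^{|\boldsymbol j|}=1+o(1),
\]
which completes the proof of (a).

For (b), we extend the two-stage algorithm of~\cite{DKM}. Let $t$ be the required size and take $\boldsymbol t$ as above. Initially all parts are \emph{open}. In stage $j=1,\dots,r$, accept every arriving vertex that lies in an open part and has no accepted neighbour. As soon as some open part contains $t_j$ accepted vertices, close one such part and move to the next stage. During stage $j$, the number of accepted vertices outside any given open part is at most
\[
t_1+\dots+t_{j-1}+(r-j)t_j\le t-t_r\le(1-\eps)\log_bn+1.
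\]
So a vertex from an open part is accepted with conditional probability at least $n^{-1+\eps}/b$. If the algorithm fails, then some part stays open, and so there are $n$ such trials with fewer than $t$ successes. This has probability $o(1)$ by the Chernoff bound.

For (c), call a vertex \emph{exceptional} if, on arrival, it has no accepted neighbour although at least $(1+\eps/2)\log_bn$ accepted vertices lie outside its part. This has conditional probability at most $n^{-1-\eps/2}$. Let $h=\lfloor\frac\eps2\log_bn\rfloor$. The probability that there are at least $h$ exceptional vertices is at most $(rn^{-\eps/2})^h=e^{-\Omega(\log^2n)}$. A balanced set of the stated size has more than $(1+\eps)\log_bn-1$ vertices outside each part. If the algorithm finds such a set, then the last $h$ accepted vertices are all exceptional. \qed

\section{Stable algorithms in the sparse model}\label{S:stable}

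In this section $c$ is a constant. We put $s=n\frac{\log c}{c}$, so that $s=\Theta(n)$.

\subsection{Extracting a heavy set}

Fix $B>0$ and $0<\eta\le1$. Call a non-empty set $I\subseteq[n]$ \emph{heavy} if $|I|\le Bs$ and
\[
L(v,I)\ge(1+\eta/2)\log c\qquad\text{for all }v\in I.
\]
A heavy set has at least $s/K$ vertices. A set of size at most $Bs$ and of large degeneracy contains a heavy subset, but that subset may change drastically when the set changes a little. The next lemma extracts it in a stable way.

\begin{lemma}\label{L:family}
There is a constant $R=R(Q,c,\eta)$ such that whp the labels determine a family $\calU$ of at most $R$ subsets of $[n]$ with the following property. If $|I|\le Bs$ and $D(I)>(1+\eta)\log c$, then $I\cap U$ is heavy for some $U\in\calU$.
\end{lemma}

\begin{proof}
Choose $\zeta>0$ with $(2+K)\zeta c<\frac\eta4\log c$. Take a partition of $[0,1]$ into finitely many intervals, and a function $Q'$ that is constant on products of these intervals, such that $\|Q-Q'\|_1<\zeta^2$. By Chebyshev's inequality, whp $\sum_{u\ne v}|Q-Q'|(X_u,X_v)\le\zeta^2n^2$. Call $v$ \emph{good} if $\sum_{u:\,u\ne v}|Q-Q'|(X_u,X_v)\le\zeta n$. Then all but at most $\zeta n$ vertices are good. For each union of intervals of the partition, include in $\calU$ the set of good vertices with labels in this union.

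Given $I$, take a non-empty $J\subseteq I$ with $L(v,J)>(1+\eta)\log c$ for all $v\in J$. Since $|J|\ge s/K>\zeta n$, the set $J$ contains a good vertex. Let $U\in\calU$ correspond to the intervals that contain the label of a good vertex of $J$. For any $v\in U$, there is a good $v'\in J$ whose label lies in the same interval as that of $v$. As $|J\setminus U|\le\zeta n$, we get
\[
L(v,I\cap U)\ge L(v,J)-K\zeta c\ge L(v',J)-2\zeta c-\frac{Kc}n-K\zeta c\ge(1+\eta/2)\log c
\]
for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:indep}}

We use a sequence of overlapping independent sets, as in Wein~\cite{Wein}, together with the idea of Huang and Sellke~\cite{HS} that success and stability are positively correlated along a reversible chain. Heaviness ensures that each new vertex in the sequence costs more probability than it contributes entropy.

We may assume that $\eta\le1$. Put $\theta=\frac{\eta}{8K}$, and choose an integer $m$ with $(m-1)\theta\eta/4\ge B+1$. Take $c_0$ so large that every $c\ge c_0$ satisfies
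\begin{equation}\label{eq:c0}
\log c\ge\max\Bigl\{m^2B+1,\ 8K(mB+1),\ \frac e\theta,\ \frac eB\Bigr\}
\qquad\text{and}\qquad (B+2\theta)\log c\le c.
\end{equation}
Then, for $\min\{\theta,B\}s\le a\le n$, the number of subsets of $[n]$ with at most $a$ elements is at most $(en/a)^a\le c^{a}$.

Suppose that a stable algorithm gives $D(I)>(1+\eta)\log c$ with probability bounded away from zero, along a subsequence of values of $n$. By Markov's inequality, we can fix the labels and the seed so that three conditions hold: the conclusion of Lemma~\ref{L:family} is true, the conditional probability of this event is bounded away from zero, and the conditional sensitivity is $o(n)$. We can then fix $U\in\calU$ such that $F(\G):=I\cap U$ is heavy with probability at least a constant $p>0$. The map $F$ always returns an independent set, and its sensitivity is $o(n)$.

Let $\ell=\ell(n)\le n$ be an integer tending to infinity so slowly that $\ell$ times this sensitivity is still $o(n)$. Consider the stationary Markov chain $\G_0,\G_1,\dots$ in which one step consists of $\ell$ rounds of resampling with probability $1/n$. Call the step from $\G_\tau$ to $\G_{\tau+1}$ \emph{good} if both $F(\G_\tau)$ and $F(\G_{\tau+1})$ are heavy and they differ in at most $\theta s$ vertices. Put $T_0=\lceil n/\ell\rceil$ and $T=mT_0=o(n)$. Let $\mathcal E$ be the event that the first $T$ steps are good. We obtain a contradiction by showing that
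\begin{equation}\label{eq:two}
\Pr(\mathcal E)\ge e^{-o(n)}\qquad\text{and}\qquad\Pr(\mathcal E)\le e^{-\Omega(n)}.
\end{equation}

\medskip\noindent\emph{The lower bound.}
One step resamples each pair with the same probability, so it is the composition of two identical reversible resampling steps. Given the graph between them, $\G_0$ and $\G_1$ are independent and identically distributed. Hence both outputs are heavy with probability at least $p^2$. By the choice of $\ell$, their expected distance is $o(n)$. So, for large $n$, the first step is good with probability at least $p^2/2$.

The Blakley--Roy inequality~\cite{BR} states that $\langle z,A^Tz\rangle\ge\langle z,Az\rangle^T$ for every symmetric matrix $A$ with non-negative entries and every non-negative unit vector $z$. Let $\mu$ be the stationary law of the chain, restricted to its support, and let $P$ be the transition matrix. Apply the inequality with
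\[
z_G=\sqrt{\mu(G)},\qquad A_{GH}=\sqrt{\mu(G)/\mu(H)}\;P(G,H)\,\mathbf 1\{\text{the step from $G$ to $H$ is good}\}.
\]
The matrix $A$ is symmetric by reversibility. We get $\Pr(\mathcal E)\ge(p^2/2)^T=e^{-o(n)}$.

\medskip\noindent\emph{The upper bound.}
Let $\tau_1=0$. Given $\tau_j$, put $I_j=F(\G_{\tau_j})$ and $Y_j=I_1\cup\dots\cup I_j$. Let $\tau_{j+1}$ be the first time $\tau>\tau_j$ at which $|F(\G_\tau)\setminus Y_j|\ge\theta s$. These are stopping times. If $\mathcal E$ holds, then either one of the first $m-1$ waiting times exceeds $T_0$, or none does. Accordingly, one of the following events occurs.
\begin{itemize}
\item[(i)] For some $j<m$, the time $\tau_j$ is finite and $\G_{\tau_j+T_0}$ has a heavy independent set with fewer than $\theta s$ vertices outside $Y_j$.
\item[(ii)] There are times $\tau_1<\dots<\tau_m\le T$ and heavy sets $I_j$, independent in $\G_{\tau_j}$, such that $A_j=I_j\setminus(I_1\cup\dots\cup I_{j-1})$ has size $a_j\in[\theta s,2\theta s]$ for $2\le j\le m$.
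\end{itemize}

For (i), condition on the chain up to time $\tau_j$. In the next $T_0$ steps, each pair is resampled with probability at least $1-1/e$. Since $q_{uv}=O(1/n)$, the pairs $uv$ are then edges of $\G_{\tau_j+T_0}$ independently, with probabilities at least $q_{uv}/2$. So a given heavy set $I$ is independent with probability at most
\[
\exp\Bigl(-\frac14\sum_{v\in I}L(v,I)\Bigr)\le c^{-s/(4K)}.
\]
As $|Y_j|\le mBs$, there are at most $2^{mBs}c^{\theta s}$ candidates for $I$. Using $\theta\le\frac1{8K}$ and \eqref{eq:c0}, we find that (i) has probability at most $me^{-s}$.

For (ii), fix the times and the sizes $a_j$, for which there are $n^{O(1)}$ choices. The number of sequences of sets is at most $c^{Bs}\prod_{j=2}^m2^{mBs}c^{a_j}$. For each sequence, consider the pairs between $A_j$ and $I_j\setminus A_j$. They must be non-edges at time $\tau_j$. By heaviness, the sum of $q_{uv}$ over these pairs is at least
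\[
a_j\Bigl((1+\eta/2)\log c-2\theta s\frac{Kc}{n}\Bigr)=a_j(1+\eta/4)\log c.
\]
Such a pair is contained in $I_j$ but in no earlier set, so different values of $j$ give different pairs. Different pairs evolve independently, and at any fixed time $uv$ is a non-edge with probability $e^{-q_{uv}}$. Hence (ii) has probability at most
\[
n^{O(1)}\,2^{m^2Bs}\,c^{Bs-(m-1)\theta\eta s/4}\le n^{O(1)}\,2^{m^2Bs}c^{-s}\le n^{O(1)}e^{-s}.
\]
This establishes \eqref{eq:two} and proves the theorem. \qed

\subsection{Proof of Theorem~\ref{T:stable}}

For (a), run the algorithm of Section~\ref{S:upper} on $\G$ and $\G'$ with the same labels, types, variables $\xi_{v,i}$ and orderings of palettes. Let $\Delta_v$ be the number of vertices $u<v$ at which the outputs differ. The outputs at $v$ can differ only in the following four situations.
\begin{itemize}
\item Some pair $uv$ with $u<v$ differs in the two graphs. This has probability $O(1/n)$.
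\item Some colour is overloaded for $v$ in one of the runs. The number of colours is constant, so this has probability $O(1/n)$ by \eqref{eq:overload}.
\item In $\G$, the vertex $v$ is adjacent to an earlier vertex at which the outputs differ. This has probability at most $\frac{Kc}{n}\E\Delta_v$.
\item No colour is overloaded, and some $\xi_{v,i}$ lies between the two values of $\pi e^{L(v,C_i)}$. Both values are at most $1$, so they differ by at most the difference of the loads. Summing over $i$ bounds the probability by $\frac{2Kc}{n}\E\Delta_v$.
\end{itemize}
Thus $\E\Delta_{v+1}\le(1+3Kc/n)\,\E\Delta_v+O(1/n)$. Since $\Delta_1=0$, it follows that $\E\Delta_{n+1}=O(1)$.

For (b), we may assume that $\eps\le\psi_*$. Put $\eta=\frac{\eps}{10K}\le\frac1{10}$ and $B=8/\eps$. Let $c$ be large enough for Theorem~\ref{T:indep} and such that $K<\eta\log c$. Take $w$ from Lemma~\ref{L:weights}, and let $V^+=\{v:w(X_v)\ge\eps/4\}$. For each colour class $C_i$ of the algorithm, let $I_i$ consist of the first $\lfloor Bs\rfloor$ vertices of $C_i\cap V^+$, or of all of them if there are fewer.

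This truncation at most doubles distances, so each $I_i$ is the output of a stable algorithm. The number of colours is constant. Hence, by Theorem~\ref{T:indep} and Lemma~\ref{L:weights}, whp $\omega(I_i)\le(1+2\eta)\log c$ for all $i$. Any $\lfloor Bs\rfloor$ vertices of $V^+$ have weight at least $(2-o(1))\log c$, so on this event $I_i=C_i\cap V^+$ for all $i$. The vertices outside $V^+$ have total weight at most $\eps c/4$. If, in addition, at most $\delta n$ vertices are uncoloured, then \eqref{eq:budget} yields
\[
\omega([n])\le\Bigl(\psi_*-\frac45\eps+\frac\eps4+K\delta\Bigr)c\le\Bigl(\psi_*-\frac3{10}\eps\Bigr)c.
\]
By \eqref{eq:total}, this has probability $o(1)$. \qed

\end{document}
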